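\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ufo}{\mathfrak{ufo}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Shuffle algebras of finite type]{Shuffle algebras of finite type and\\ quantum affinization of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the trigonometric shuffle algebras with finite root system, for arbitrary rational structure functions and all values of the parameters, including roots of unity. Every Nichols algebra of diagonal type with finite connected root system has such a loop version, apart from six types of rank two. We also prove a PBW theorem for all these shuffle algebras.
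\end{abstract}

\maketitle

\section{Introduction}

The trigonometric shuffle algebras of Feigin and Odesskii \cite{FO} are algebras of symmetric rational functions, with a product determined by a matrix $g$ of rational functions. The subalgebra $\CS(g)$ generated in degree one is the positive half of a Ding--Iohara algebra \cite{DI} modulo the radical of its Hopf pairing, see \cite{N1}. For suitable $g$ it is the positive part of a quantum affine algebra. Negu\c t and Tsymbaliuk proved this for all simple Lie algebras in \cite{NT1}. In the super case, Tsymbaliuk treated $\mathfrak{sl}(m|n)$ in \cite{Ts}, Feigin and Hu treated $\mathfrak D(2,1;\theta)$ in \cite{FH}, and the orthosymplectic series was recently settled in \cite{NT2}. In these results the quantum parameter is generic. At roots of unity $\CS(g)$ becomes smaller. It was determined for $\mathfrak{sl}(2)$ in \cite{FJMMT} and for $\mathfrak{sl}(2|1)$ in \cite{FH}.

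One would like to know the complete list of shuffle algebras with finitely many roots. Without the loop variable the corresponding objects are the Nichols algebras of diagonal type, and the list is due to Heckenberger \cite{H2,H3}. Besides quantum groups and supergroups it contains many exceptional algebras, which exist only when some parameters are roots of unity. Andruskiewitsch and Angiono \cite{AA} matched most of them with Lie superalgebras in characteristic $2$, $3$ or $5$. They named the twelve remaining types $\ufo(1),\dots,\ufo(12)$.

In this paper we give the list of shuffle algebras, see Theorem \ref{main}. Let $g$ be connected of rank at least two. If $\CS(g)$ has a finite root system, then the Nichols algebra of the matrix $\bq=g(\infty)$ has the same root system. Conversely, \emph{every connected $\bq$ with finite root system arises in this way, except those of the six rank two types $\ufo(7),\dots,\ufo(12)$}. The matrix $\bq$ determines $g$ up to rescaling of variables, except in type $B$ and in one case of type $G_2$, where there are two choices. In particular we obtain quantum loop algebras over $\BC$ of all modular and super modular types, and of types $\ufo(1),\dots,\ufo(6)$.

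We outline the proof. The main step is a reflection theorem for arbitrary $g$, see Theorem \ref{refl}. It is a loop analogue of the reflections of Nichols algebras \cite{H1,AHS}; for Weyl group actions on the currents of quantum affine algebras see \cite{DK}. We embed the quotient of $\CS(g)$ by the generators of one color into tensor products of finite dimensional modules, using the Drinfeld coproduct as in \cite{He,GTL}. We then show that the highest and the lowest vectors of these modules generate the same subspace. The embedding rests on a one-color version of Negu\c t's slope factorization and on his pairing \cite{N1,N2}. Finiteness of the root system forces the modules to have one-dimensional weight spaces. Reflections then reduce to a calculation with zeros and poles, similar to the combinatorics of $qq$-characters in \cite{FJM}. We compare the outcome with Heckenberger's tables, through six properties listed in Subsection \ref{tables}.

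As a byproduct we factor every shuffle algebra of finite type into shuffle algebras of rank one, one for each positive root, see Theorem \ref{pbw}. This extends the PBW theorems of \cite{FJMMT,FH} to all types and all roots of unity. We do not determine wheel conditions or Serre relations here. All our currents have modes indexed by $\BZ$, so twisted algebras with restricted modes are not considered.

The paper is organized as follows. In Section \ref{s2} we define $\CS(g)$ and study it with respect to one vertex. In Section \ref{s3} we prove the reflection theorem. In Section \ref{s4} we give a criterion for finite type and prove the PBW theorem. Section \ref{s5} contains the classification.

\section{Shuffle algebra $\CS(g)$}\label{s2}

\subsection{Definitions}

Let $I$ be a finite set and let $\{\alpha_i\}$ be the standard basis of $\BZ^I$. A \emph{structure function} is a matrix $g=(g_{ij}(x))_{i,j\in I}$ of rational functions over $\BC$, finite and nonzero at $0$ and $\infty$, such that $g_{ij}(x)g_{ji}(1/x)=1$. It is \emph{connected} if the graph of its nonconstant entries is connected. Its \emph{braiding matrix} $\bq$ has entries $q_{ij}=g_{ij}(\infty)$. The \emph{diagram} of $\bq$ has vertices labelled $q_{ii}$, and an edge labelled $q_{ij}q_{ji}=g_{ij}(\infty)/g_{ij}(0)$ whenever $i\ne j$ and this number is not $1$.

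Consider linear combinations of words $[i_1\dots i_n]$ with coefficients in $\BC(z_1,\dots,z_n)$. We say that the $a$-th letter has color $i_a$ and variable $z_a$. The group $\mathfrak S_n$ acts by
\[
\sigma_a\big(F\,[\dots ij\dots]\big)=g_{ij}(z_{a+1}/z_a)\,F(\dots,z_{a+1},z_a,\dots)\,[\dots ji\dots].
\]
So a letter $(i,z)$ moving to the right past a letter $(j,w)$ produces the factor $g_{ij}(z/w)$. Put $\Sym=\sum_{\sigma\in\mathfrak S_n}\sigma$. The invariants form an algebra, in which $F\star G$ is the sum of $\sigma(F\otimes G)$ over all shuffles $\sigma$. We define $\CS=\CS(g)$ as the subalgebra generated by $e_{i,r}=z_1^r[i]$, $i\in I$, $r\in\BZ$. Thus $\CS=\Sym\CT$, where $\CT$ is the free algebra of words with Laurent polynomial coefficients. The algebra $\CS$ is graded by $\BZ^I$ and by the total degree in the variables, called the loop degree. It is stable under multiplication by color-symmetric Laurent polynomials.

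If $g_{ij}(x)=\zeta_{ij}(x)/\zeta_{ji}(1/x)$, then multiplying coefficients by $\prod_{a<b}\zeta_{i_ai_b}(z_a/z_b)$ gives the usual shuffle product with kernel $\zeta$. An extra sign in $g_{ii}$ corresponds to skew-symmetrization.

For a linear function $\theta\colon\BZ^I\to\mathbb R$ let $\CS_{\theta>0}$ be the sum of the components $\CS_d$ with $\theta(d)>0$, and define $\CS_{\theta=0}$ similarly. Consider the algebra
\[
\CS^\theta=\CS_{\theta=0}\big/\big(\CS_{\theta=0}\cap\CS\,\CS_{\theta>0}\big),
\]
an analogue of the semistable Hall algebras of \cite{FR}. For the enveloping algebra of a graded Lie algebra $\mathfrak n$ the same construction gives $U(\mathfrak n_{\theta=0})$. Hence it detects the roots.

\begin{Def}
We call $\theta$ a \emph{wall point} if $\CS^\theta\ne\BC$. We say that $g$ has \emph{finite type} if all wall points lie on finitely many hyperplanes. In this case $g$ is called an \emph{affinization} of $\bq$.
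\end{Def}

We write $g\sim\tilde g$ if $\tilde g_{ij}(x)=t_{ij}g_{ij}(c_ix/c_j)$ with $c_i\in\BC^*$ and $t_{ij}t_{ji}=t_{ii}=1$. This rescales the variables and twists the product by a bicharacter, so it preserves wall points.

\subsection{Factorization at one vertex}

Fix $k\in I$. Let $A=\bigoplus A_m$ be the subalgebra generated by the $e_{k,r}$, and let $A_+=\bigoplus_{m>0}A_m$. For $F\in\CS$ let $F^{(m)}$ be the part of $F$ on words ending with $m$ letters $k$, and call the variables of these letters $y_1,\dots,y_m$. Substitute $y_a\mapsto ty_a$. Let $u_m(F)$ be the degree of the result at $t=\infty$, and $l_m(F)$ its order at $t=0$. We use three observations.
\begin{enumerate}
\item[(a)] All coefficients of both expansions in $t$ lie in $\CS\otimes A_m$. Indeed, write $F$ as $\Sym$ of a Laurent polynomial, group the terms by the letters sent to the last $m$ places, and expand the factors $g$ between the two groups.
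\item[(b)] Since $g$ is finite and nonzero at $0$ and $\infty$, scaling any $m$ variables of color $k$ gives the same numbers. Also $u_m(F\star G)\le\max_{m'}(u_{m'}(F)+u_{m-m'}(G))$, and dually for $l_m$.
\item[(c)] The denominators of $F$ are products of binomials $z_a-cz_b$. So $F$ has a Laurent expansion for each ordering of the variables by size. If the $m$ largest variables have color $k$, then $u_m(F)$ is their maximal total exponent in it, and dually for $l_m$.
\end{enumerate}

For $\mu\le\nu$ let $\CS[\mu,\nu]$ consist of all $F$ with $l_m(F)\ge\mu m$ and $u_m(F)\le\nu m$ for all $m\ge1$. A round bracket makes the corresponding inequalities strict. These spaces are subalgebras by (b). Put $B_\nu=A\cap\CS[\nu,\nu]$.

\begin{Lem}\label{slope}
The multiplication maps $\CS[\mu,\nu)\otimes B_\nu\to\CS[\mu,\nu]$ and $\CS(\mu,\nu]\otimes B_\mu\to\CS[\mu,\nu]$ are bijective.
\end{Lem}

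\begin{proof}
Filter $\CS[\mu,\nu]$ by the largest $m\ge0$ with $u_m(F)=\nu m$. On the $m$-th step let $\lambda_m(F)=\sum F'\otimes G$ be the coefficient of $t^{\nu m}$. The kernel of $\lambda_m$ is the previous step. By (c), for $m'\ge1$,
\[
u_{m'}(F')\le u_{m+m'}(F)-\nu m<\nu m',\qquad l_{m'}(F')\ge l_{m'}(F),\qquad u_{m'}(G)\le u_{m'}(F).
\]
As $G$ is homogeneous of degree $\nu m$, also $l_{m'}(G)=\nu m-u_{m-m'}(G)\ge\nu m'$. Hence $\lambda_m$ takes values in $\CS[\mu,\nu)\otimes(B_\nu\cap A_m)$. Conversely, for $F'\otimes G$ in this space, (b) shows that $F'\star G$ lies in the $m$-th step and $\lambda_m(F'\star G)=F'\otimes G$. So the first map is bijective on associated graded spaces. The second is treated in the same way at $t=0$.
\end{proof}

Put $W=\CS[0,0)$, and let $A_{>0}\subset A$ be defined by $l_m>0$ for all $m\ge1$.

\begin{Cor}\label{window}
Multiplication $W\otimes A\to\CS$ is bijective. Moreover $A$ is spanned by $A_{>0}$ and by products $G_1\star G_2$ in which $G_2\in A_+$ has loop degree $\le0$.
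\end{Cor}

\begin{proof}
In a fixed $\BZ^I$-degree the ratios $u_m/m$ and $l_m/m$ have bounded denominators, so Lemma \ref{slope} can be iterated. This gives $\CS=W\otimes\bigotimes_\nu B_\nu$ for a certain order on $\mathbb Q$. Since $A\cap W=\BC$, it gives $A=\bigotimes_\nu B_\nu$ for the same order. Splitting off only the factors with $\nu\le0$ gives the second claim.
\end{proof}

\subsection{The quotient $K=\CS/\CS A_+$}

Let $F|(y)$ be $F^{(1)}$ with its last letter deleted. Let $\psi(y)$ be multiplication by $\prod g_{ki}(y/z)$ over all letters $(i,z)$. Then
\begin{equation}\label{leib}
(F\star G)|(y)=F\star G|(y)+F|(y)\star\psi(y)G.
\end{equation}
For $\bullet\in\{0,\infty\}$ let $\partial^\bullet_rF$ and $\psi^\bullet_r$ be the coefficients of $y^{-r}$ in the expansions of $F|(y)$ and $\psi(y)$ at $y=\bullet$. These are operators on $\CS$. Put $f_r=\partial_r^\infty-\partial_r^0$, and let $e_{i,r}$ act by left multiplication. Write $e_i(w)=\sum e_{i,r}w^{-r}$ and $f(w)=\sum f_rw^{-r}$. Then $f_r1=0$, and for either expansion of $\psi(y)$,
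\begin{equation}\label{rel}
\begin{gathered}
{[f_r,e_{i,s}]}=\delta_{ik}(\psi^\infty_{r+s}-\psi^0_{r+s}),\\
\psi(y)e_i(w)=g_{ki}(y/w)e_i(w)\psi(y),\qquad \psi(y)f(w)=g_{kk}(y/w)^{-1}f(w)\psi(y).
\end{gathered}
\end{equation}
Multiplication $h_r$ by the $r$-th power sum of the variables of color $k$ satisfies $[h_r,e_{k,s}]=e_{k,r+s}$ and $[h_r,f_s]=-f_{r+s}$. All these operators preserve $\CS A_+$; for $f_r$ this follows from \eqref{leib} with $G=e_{k,s}$. So they act on $K=\CS/\CS A_+$.

\begin{Prop}\label{nosing}
Let $F\in\CS$ have $m$ letters of color $k$. Then $F\in\CS A_+$ if and only if $f_{r_1}\cdots f_{r_m}F=0$ for all $r_1,\dots,r_m$.
\end{Prop}

\begin{proof}
The condition is necessary because the $f_r$ preserve $\CS A_+$. By Corollary \ref{window} it remains to show that any $F\in W$ satisfying it is zero.

For $\phi=y_1^{r_1}\cdots y_n^{r_n}$ put $f(\phi)=f_{r_1}\cdots f_{r_n}$, define $\partial^\bullet(\phi)$ similarly, and extend linearly. Thus $\partial^\infty(\phi)F$ is the constant term in $y$ of $\phi F^{(n)}$, expanded for $|y_n|\gg\dots\gg|y_1|\gg|z|$. Let $A^\vee$ be the rank one shuffle algebra of $1/g_{kk}$, and let $\Phi\in A^\vee$ be the symmetrization of $\phi$.

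We claim that $\partial^\bullet(\phi)$ depends only on $\Phi$. By (a) it suffices to apply it to $\Sym\chi\in A_n$, with $\chi$ a Laurent polynomial. The result is the constant term of
\[
\sum_\sigma\phi(y)\,\chi(y_{\sigma(1)},\dots,y_{\sigma(n)})\prod_{a<b,\ \sigma(a)>\sigma(b)}g_{kk}(y_{\sigma(a)}/y_{\sigma(b)}),
\]
with each $g_{kk}$ expanded at $\bullet$. Substituting $w_a=y_{\sigma(a)}$ turns the sum into $\chi(w)\Phi(w)$, expanded for $w_a/w_b\to\bullet$ when $a<b$. This proves the claim. So $\partial^\infty$ and $\partial^0$ are actions of $A^\vee$.

Now take $n=m$ and expand $f(\phi)$ according to the set of factors in which $\partial^0$ is chosen. Using the symmetry of $F$, move the corresponding variables to the last places. Summing over all sets of size $n'$ gives the term $n'$ in
\[
f(\phi)F=\sum_{n'=0}^m(-1)^{n'}\sum\partial^\infty(\Phi')\,\partial^0(\Phi'')F,
\]
where $\sum\Phi'\otimes\Phi''$ is the expansion of $\Phi$ as its last $n'$ variables tend to $0$. Let $\Phi\in A^\vee_{>0}$ and $n'>0$. Then $\Phi''$ has positive loop degree, so $\partial^0(\Phi'')F=0$ because $l_{n'}(F)\ge0$. Hence $\partial^\infty(\Phi)F=f(\phi)F=0$.

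On the other hand $\partial^\infty(\Phi_2)F=0$ for every $\Phi_2\in A^\vee_+$ of loop degree $\le0$, because all $u_n(F)<0$. By Corollary \ref{window} for $A^\vee$ we get $\partial^\infty(\phi)F=0$ for all $\phi$ in $m$ variables. So $F^{(m)}=0$, and $F=0$ by symmetry.
\end{proof}

\section{Reflections of $\CS(g)$}\label{s3}

\subsection{A tensor product model of $K$}

For $j\ne k$, the space $\bigoplus_mK_{\alpha_j+m\alpha_k}$ is a graded module over $\BC[z^{\pm1}]$, where $z$ is the variable of color $j$. Let $L_j=\bigoplus_mL_{j,m}$ be its fiber at $z=1$. The space $L_{j,m}$ is isomorphic to each loop degree component of $W_{\alpha_j+m\alpha_k}$. It is finite dimensional, since $u_1$ and $l_1$ are bounded on $W$. Symmetric Laurent polynomials in the variables $x_1,\dots,x_m$ of color $k$ act on it, and $\psi(y)$ acts as $g_{kj}(y)\prod_sg_{kk}(y/x_s)$.

Write $e(y)=e_k(y)$. The module $L_j$ is generated under $e(y)$ by the class $v_j$ of $e_{j,0}$. By Proposition \ref{nosing}, only multiples of $v_j$ are killed by $f(y)$. Hence $L_j$ is the unique simple graded module for the relations \eqref{rel} with $i=k$ whose highest weight is $g_{kj}(y)$.

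\emph{For the rest of this section assume that every $L_j$ is finite dimensional.} Then $e(y)$ and $f(y)$ act on $L_j$ by finite sums of derivatives of delta functions, because $\operatorname{ad}h_1$ shifts their modes. Put
\[
\CL=\bigoplus_{n\ge0}\ \bigoplus_{j_1,\dots,j_n\ne k}\BC(z_1,\dots,z_n)\otimes L_{j_1}\otimes\dots\otimes L_{j_n}.
\]
Let $e^a(y),f^a(y),\psi^a(y)$ denote $e(y/z_a),f(y/z_a),\psi(y/z_a)$ acting on the $a$-th factor. On $\CL$ define
\begin{equation}\label{cop}
e(y)=\sum_a\Big(\prod_{b<a}\psi^b(y)\Big)e^a(y),\qquad f(y)=\sum_af^a(y)\prod_{b>a}\psi^b(y),\qquad\psi(y)=\prod_a\psi^a(y).
\end{equation}
This makes sense since $e^a,f^a$ are supported in $z_a\BC^*$, where $\psi^b$ is regular and invertible for $b\ne a$. For $j\ne k$ let $e_{j,r}$ act by $\xi\mapsto z^rv_j\otimes\xi$, where $z$ is the variable of the new factor. The relations \eqref{rel} hold on $\CL$. Indeed, in $[f,e]$ the terms from different factors cancel because $g_{kk}(x)g_{kk}(1/x)=1$, and the other terms add up to the sum of the polar parts of $\psi(y)$. The summands of $f(y)$ have disjoint supports. So the kernel of $f(y)$ is spanned by the vectors $v_{j_1}\otimes\dots\otimes v_{j_n}$, which we identify with the words $[j_1\dots j_n]$.

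Regard $L_{j,m}$ in position $a$ as a cluster of letters $(j,z_a),(k,z_ax_1),\dots,(k,z_ax_m)$. Let $\sigma_a$ exchange the factors $a$ and $a+1$ with their variables, and multiply by $\prod g_{ii'}(z/w)$. Here $(i,z)$ runs over the cluster moving to the right and $(i',w)$ over the other one. This defines an action of $\mathfrak S_n$ which extends the action on words. Adding a letter $(k,y)$ to the first cluster multiplies the product by $\psi^{a+1}(y)$, and adding it to the second divides the product by $\psi^a(y)$. Hence $\sigma_a$ commutes with the operators \eqref{cop}.

\begin{Lem}\label{model}
Let $M=\CT\cdot1\subset\CL$. Then $\Sym u\mapsto\Sym(u\cdot1)$ defines an isomorphism $K\cong\Sym M$.
\end{Lem}

\begin{proof}
Let $u\in\CT$ have $m$ letters $k$. Both $f_{r_1}\cdots f_{r_m}\Sym u$ and $f_{r_1}\cdots f_{r_m}\Sym(u\cdot1)$ are computed by moving the $f_r$ to the right with \eqref{rel}, so they coincide. By Proposition \ref{nosing} they all vanish exactly when $\Sym u\in\CS A_+$. By the description of the kernel of $f(y)$ on $\CL$, they all vanish exactly when $\Sym(u\cdot1)=0$.
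\end{proof}

\subsection{The reflection theorem}

Let $m_j$ be the top degree of $L_j$, and let $v_j'\in L_{j,m_j}$ be a common eigenvector of the $h_r$. By simplicity $v'_j$ generates $L_j$ under $f(y)$, and only its multiples are killed by $e(y)$. Its eigenvalues are the power sums of a multiset $X_j\subset\BC^*$ of size $m_j$. Define a structure function $g'=R_kg$ by $g'_{kk}=g_{kk}$ and, for $j,l\ne k$,
\begin{equation}\label{gprime}
\begin{aligned}
g'_{kj}(y)^{-1}&=g'_{jk}(1/y)=g_{kj}(y)\prod_{x\in X_j}g_{kk}(y/x),\\
g'_{jl}(y)&=g_{jl}(y)\prod_{x\in X_j}g_{kl}(xy)\prod_{x'\in X_l}g_{jk}(y/x')\prod_{x\in X_j,\,x'\in X_l}g_{kk}(xy/x').
\end{aligned}
\end{equation}
We mark objects attached to $g'$ with a prime. We grade $\CS'$ by $\deg e'_{k,r}=-\alpha_k$ and $\deg e'_{j,r}=\alpha_j+m_j\alpha_k$. For linear functions $\eta,\theta$ put
\[
Q(\eta,\theta)=\CS/(\CS_{\eta>0}\CS+\CS\,\CS_{\theta>0}).
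\]
This is a right $\CS^\theta$-module, and $Q(-\theta,\theta)=\CS^\theta$.

\begin{Thm}\label{refl}
There is a linear isomorphism $T\colon\CS/\CS A_+\to\CS'/A'_+\CS'$ preserving both gradings, with the following properties whenever $\eta(\alpha_k)<0<\theta(\alpha_k)$.
\begin{enumerate}
\item It identifies the images of $\CS_{\eta>0}\CS$ and $\CS'_{\eta>0}\CS'$, and those of $\CS\,\CS_{\theta>0}$ and $\CS'\CS'_{\theta>0}$.
\item It induces an algebra isomorphism $\CS^\theta\cong\CS'^{\,\theta}$ and an isomorphism of right modules $Q(\eta,\theta)\cong Q'(\eta,\theta)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Apply all previous constructions to $\CS'$ with left and right exchanged. So $e'_{i,r}$ acts by right multiplication, $f'$ deletes the first letter, and $\psi'(y)=\prod g'_{ik}(z/y)$. By \eqref{gprime}, the space $L_j$ with $e'_k=f$, $f'=-e$, $\psi'=\psi$ and highest vector $v_j'$ is the simple module $L_j'$. The mirror image of \eqref{cop} is again \eqref{cop}, so $\CL'=\CL$.

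The two actions of $\mathfrak S_n$ agree. It suffices to check this for $n=2$. There they agree on $v'_j\otimes v'_l$ by \eqref{gprime} and commute with $e(y)$. Since $e(y)$ has no kernel below the top degree, they agree everywhere by descending induction on the degree.

Thus $\CS'/A'_+\CS'\cong\Sym M'$, where $M'=1\cdot\CT'$ is generated from $1$ by the operators $f_r$ and $e'_{j,r}\colon\xi\mapsto\xi\otimes z^rv'_j$. We claim that $M=M'$. By \eqref{rel}, $M$ is stable under all $\psi_r^\bullet$ and $f_r$. Since $e(y)v_j'=0$, formula \eqref{cop} shows that $e'_{j,r}$ commutes with every $e_{i,s}$. Also $z^rv'_j\in M$. Hence $M$ is stable under $e'_{j,r}$, and $M'\subset M$. The opposite inclusion is symmetric. Now Lemma \ref{model} and its mirror image define $T$.

Let $u,w\in\CT$ be homogeneous, and choose $u',w'\in\CT'$ with $u\cdot1=1\cdot u'$ and $w\cdot1=1\cdot w'$. Then $uw\cdot1=u\cdot(1\cdot w')$. The only left and right generators which do not commute are $e_k$ and $e'_k$. Their commutator is a mode of $\psi^\infty-\psi^0$, and moving it onto $1$ only shifts the modes of the other generators. So $u\cdot(1\cdot w')-(u\cdot1)\cdot w'$ is a sum of terms $(u_1\cdot1)\cdot w'_1$ in which $u$ and $w'$ have both lost $n>0$ letters $k$. Therefore
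\begin{equation}\label{mult}
T(uw)\in u'w'+\sum_{n>0}\CS'_{\deg u-n\alpha_k}\,\CS'_{\deg w+n\alpha_k}\pmod{A'_+\CS'},
\end{equation}
and the same formula holds for $T^{-1}$. In the error terms $\eta$ increases on the first factor and $\theta$ increases on the second. This gives (1). If $\theta(\deg w)=0$, the error terms lie in $\CS'\CS'_{\theta>0}$. Since $\CS A_+\subset\CS\,\CS_{\theta>0}$ and $A'_+\CS'\subset\CS'_{\eta>0}\CS'$, this gives (2).
\end{proof}

By the \emph{chamber} of $\CS$, or of an iterated reflection of $\CS$, we mean the set of $\theta$ that are negative on the degrees of its generators. It contains no wall points of that algebra. At an interior point of the facet $\theta(\alpha_k)=0$ we have $\CS^\theta=A$.

\section{Shuffle algebras of finite type}\label{s4}

From now on $g$ is connected and $|I|\ge2$.

\subsection{Thin structure functions}

We call $g$ \emph{thin} if, for all $k\ne j$, the module $L_j$ attached to $k$ is finite dimensional and $\dim L_{j,m}\le1$ for all $m$.

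\begin{Prop}\label{thin}
A structure function of finite type is thin.
\end{Prop}

\begin{proof}
Every extension to $\BZ^I$ of a wall point for $\{j,k\}$ is a wall point. So we may assume $I=\{j,k\}$, and the wall points lie on finitely many rays. Let $\Pi$ be the half-plane $\theta(\alpha_k)>0$. By definition,
\begin{equation}\label{detect}
\CS^\theta_{\alpha_j+m\alpha_k}=K_{\alpha_j+m\alpha_k}\qquad\text{if }\theta\in\Pi,\ \theta(\alpha_j+m\alpha_k)=0.
\end{equation}
If $L_j$ were infinite dimensional, walls would accumulate just beyond the facet $\theta(\alpha_k)=0$ of the chamber. So $R_kg$ is defined.

Rotate $\theta$ through $\Pi$, starting from this facet. Suppose we have entered the chamber of an iterated reflection which has the same algebras $\CS^\theta$ as $\CS$ on the remaining part of $\Pi$. If the far facet of this chamber lies in $\Pi$, it is a wall of $\CS$. The reflection across it is defined, for otherwise walls would again accumulate. By Theorem \ref{refl} our assumption holds for the next chamber. The process stops after finitely many steps.

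So at each wall point in $\Pi$ the algebra $\CS^\theta$ is a shuffle algebra of rank one, generated in a primitive degree. In that degree it has dimension one for each loop degree. As $\alpha_j+m\alpha_k$ is primitive, \eqref{detect} gives $\dim L_{j,m}\le1$.
\end{proof}

Put $\gamma_a(x)=(ax-1)/(x-a)$, so that $\gamma_{-1}=-1$. If $g_{kj}$ is constant, then $L_j=\BC v_j$.

\begin{Lem}\label{list}
Let $g_{kj}$ be nonconstant and $p=q_{kj}q_{jk}$. Then $L_j$ is finite dimensional with all $\dim L_{j,m}\le1$ if and only if $g_{kj}$ has degree one and one of the following holds. We rescale so that the pole of $g_{kj}$ is $1$.
\begin{enumerate}
\item[(O)] $g_{kk}=\gamma_a$ with $a\ne1$, and there is $m\ge1$ with $a^mp=1$ or $a^{m+1}=1$. For the least such $m$ we have $X_j=\{1,a,\dots,a^{m-1}\}$.
\item[(D)] $g_{kk}=-\gamma_t\gamma_{t^{-2}}$ with $t^4\ne1$. Either $p=t^2$ and $X_j=\{1,t\}$, or $p=t^{-1}$, $t^2$ has finite order $N$, and $X_j=\{1,t^{-2},\dots,t^{-2(N-2)}\}$.
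\item[(S)] $g_{kk}=-\gamma_t\gamma_{t^{-3}}$ with $t$ of order $9$, $p=t^{-1}$, and $X_j=\{1,t^6,t^7,t^4\}$.
\end{enumerate}
\end{Lem}

We call the vertex $k$ \emph{ordinary}, \emph{doubled} or \emph{sporadic} in these three cases.

\begin{proof}
Suppose $L_j$ has a basis $w_0,\dots,w_m$ with $w_s\in L_{j,s}$. The commutators with $h_1$ show that, after normalization, $e_{k,r}w_{s-1}=x_s^rw_s$ and $f_rw_s=c_sx_s^rw_{s-1}$ with $x_s,c_s\ne0$. Then $X_j=\{x_1,\dots,x_m\}$. Put $c_0=c_{m+1}=0$ and $\psi_s(y)=g_{kj}(y)\prod_{s'\le s}g_{kk}(y/x_{s'})$. By \eqref{rel}, the form $\psi_s(y)\,dy/y$ has only simple poles in $\BC^*$, with residues $c_{s+1}$ at $x_{s+1}$ and $-c_s$ at $x_s$. These are added if the points coincide.

We have $g_{kk}(1)=\pm1$. If $g_{kk}(1)=1$, induction gives $x_s=x_1$ and $c_s=sc_1$ for all $s$, contrary to $c_{m+1}=0$. So $g_{kk}(1)=-1$, and induction gives $x_{s+1}\ne x_s$. Thus $\psi_0$ has the single pole $x_1$, $\psi_m$ has the single pole $x_m$, and every other $\psi_s$ has exactly the two simple poles $x_s,x_{s+1}$. Conversely, such a sequence defines a simple module by the formulas above, and this module is $L_j$.

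Let $x_1=1$, so that $\psi_0$ has its zero at $p^{-1}$. Since $\psi_1$ has at most one pole besides $1$, the degree of $g_{kk}$ is at most two. If $g_{kk}=\gamma_a$, then $\psi_s$ has poles $a^{s-1},a^s$ and zeros $p^{-1},a^{-1}$ until $a^s$ cancels. This is (O).

Otherwise $g_{kk}=-\gamma_a\gamma_b$ with $a^2,b^2,ab\ne1$ and $b=p^{-1}$. Then $x_2=a$. Before cancellation, $\psi_2$ has poles $a,a^2,ab$ and zeros $a^{-1},b^{-1},a/b$. So $a^2b=1$, $ab^2=1$ or $a^3=1$. If $a^2b=1$, only the pole $a$ remains, which is the first case of (D). If $ab^2=1$, then $\psi_s$ has poles $a^{s-1},a^s$ and zeros $a^{-1},a^{s-1}/b$ until $a^{s+1}=1$. This is the second case of (D).

In the remaining case $a^3=1$ and $x_3=ab$. Now $\psi_3$ has poles $ab,a^2b,ab^2$ and zeros $b^{-1},a/b,b$. The only new cancellations are $ab=-1$ and $ab^3=1$. If $ab=-1$, then $b$ has order $6$, and $\psi_4$ has poles $b^4,b^5,1$ and zeros $b,b,b^2$, which is not allowed. If $ab^3=1$, then $x_4=b^4$, and $\psi_4$ has the single pole $b^4$ and the zero $b^3$. This is (S).
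\end{proof}

\subsection{A criterion for finite type}

Let $D_{ij}\in\BZ[\BC^*]$ be the divisor of poles minus the divisor of zeros of $g_{ij}$. In formulas for divisors, sums and signs are taken in this group ring, and a bar denotes inversion in $\BC^*$. For a complex number $c$ we write $\br c$ for the divisor $(c)-(c^{-1})$ of $\gamma_c$. We have $D_{ji}=-\bar D_{ij}$. The divisors and the signs $g_{ii}(1)$ determine $g$ up to $\sim$. Formula \eqref{gprime} becomes
\begin{equation}\label{div}
D'_{kj}=-D_{kj}-X_jD_{kk},\qquad D'_{jl}=D_{jl}-X_l\bar D_{kj}+\bar X_jD_{kl}+\bar X_jX_lD_{kk}.
\end{equation}
In particular $D'_{jl}=D_{jl}$ unless both $j$ and $l$ are neighbors of $k$.

Let $g$ be thin. For each neighbor $j$ of $k$ put $p_j=q_{kj}q_{jk}\ne1$, and rescale the color $j$ so that $D_{kj}=1-\bar p_j$. The edge $kj$ is called \emph{Cartan at $k$} if $q_{kk}^{m_j}p_j=1$.

\begin{Lem}\label{formulas}
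Let $g$ be thin and $g'=R_kg$. Then $g'_{jj}(1)=-1$ for all $j$, and $R_kg'\sim g$. If $k$ is not ordinary, or if all its edges are Cartan at $k$, then $g'\sim g$. If $g_{kk}=\gamma_a$, put $\epsilon_j=p_j-\bar a^{m_j}$. Then for neighbors $j,l$ of $k$,
\begin{equation}\label{ord}
D'_{jl}=D_{jl}+X_l\epsilon_j-\bar X_j\bar\epsilon_l,\qquad
D'_{kj}=\begin{cases}\bar aD_{kj}&\text{if $kj$ is Cartan at $k$,}\\ \bar p_j-\bar a^2&\text{otherwise.}\end{cases}
\end{equation}
In the second case $a$ has finite order $N$, and
\begin{equation}\label{diag}
D'_{jj}=D_{jj}+\br{p_j}+\br{ap_j}+\dots+\br{a^{N-2}p_j}.
\end{equation}
\end{Lem}

\begin{proof}
The function $H(y)=\prod_s\psi_{s-1}(x_sy)$ has a pole of order $m_j$ at $y=1$, and $g'_{jj}(y)=g_{jj}(y)g_{kk}(y)^{m_j}H(y)/H(1/y)$. Hence $g'_{jj}(1)=g_{jj}(1)=-1$.

In cases (D) and (S) we have $D'_{kj}=t^3D_{kj}$ for all $j$. By \eqref{div} it remains to check $X_l\bar D_{kj}=-t^3\bar X_jD_{kl}$. In case (S) this follows from $X_j=t^4\bar X_j$. In case (D), for $(p_j,p_l)=(t^2,t^2)$, $(t^2,\bar t)$, $(\bar t,\bar t)$ both sides equal respectively
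\[
(1+t)(1-t^2),\qquad t^4-t^2,\qquad (1-t)\Big(t+\sum_{s=0}^{N-1}t^{2s}\Big).
\]
The fourth pair follows from $D_{lj}=-\bar D_{jl}$. So $g'\sim g$.

In case (O), substitute $D_{kk}=(a-1)+(1-\bar a)$ and $(a-1)X_j=a^{m_j}-1$ in \eqref{div}. This gives \eqref{ord} and \eqref{diag}, and $g'\sim g$ if all edges are Cartan at $k$. Otherwise let $N$ be the order of $a$ and put $c=1+a+\dots+a^{N-2}$. By Lemma \ref{list}, $R_kg'$ is defined, with $X_j'=\bar aX_j$ for Cartan edges and $X'_j=\bar p_jX_j$ for the others. In both cases $X_j-X_j'=cD_{kj}$. Applying \eqref{div} twice and using $cD_{kk}=-\bar aD_{kk}$, we find
\[
D''_{kj}=(1+cD_{kk})D_{kj}=\bar a^2D_{kj},\qquad D''_{jl}-D_{jl}=(\bar c-c+c\bar cD_{kk})\bar D_{kj}D_{kl}=0.
\]
Hence $R_kg'\sim g$.
\end{proof}

We recall the Weyl groupoid of $\bq$ from \cite{H1,H2,HY}. Let $m_{kj}$ be the least $m\ge0$ with $(1+q_{kk}+\dots+q_{kk}^m)(1-q_{kk}^mq_{kj}q_{jk})=0$. The reflection at $k$ writes the bicharacter $\bq(\alpha_i,\alpha_j)=q_{ij}$ in the basis $-\alpha_k$, $\alpha_j+m_{kj}\alpha_k$. The matrix $\bq$ is \emph{arithmetic} if all iterated reflections exist and the union $\Delta$ of the resulting bases is finite. This holds exactly when the Nichols algebra of $\bq$ has finitely many PBW generators, and their degrees are then the positive roots in $\Delta$. In that case the bases correspond to the chambers of the arrangement $\{\beta^\perp\}_{\beta\in\Delta}$, and reflections to crossings of facets.

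In each case of Lemma \ref{list} one has $m_j=m_{kj}$. For the second case of (D) note that $p=-q_{kk}$, so that $m_{kj}+1$ is the order of $q_{kk}^2$. So by \eqref{gprime}, for thin $g$ the braiding matrix of $R_kg$ is the reflection of $\bq$.

\begin{Prop}\label{crit}
A structure function has finite type if and only if it is thin, all its iterated reflections are thin, and $\bq$ is arithmetic. In this case the set of wall points is $\bigcup_{\beta\in\Delta}\beta^\perp$.
\end{Prop}

\begin{proof}
Let $g$ have finite type. It is thin, so $R_kR_kg\sim g$. Theorem \ref{refl}, applied to $g$ and to $R_kg$, shows that they have the same wall points off $\alpha_k^\perp$. All points of $\alpha_k^\perp$ are wall points for both. By induction all iterated reflections have the same wall points and are thin. Hence $\beta^\perp$ consists of wall points for every $\beta\in\Delta$, and $\Delta$ is finite.

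Conversely, let $\theta$ lie on no $\beta^\perp$. Take a minimal gallery from the chamber of $\CS$ to the chamber containing $\theta$. Then $\theta$ is positive on each positive root crossed, so Theorem \ref{refl} applies at every step and gives $\CS^\theta=\BC$.
\end{proof}

\subsection{PBW theorem}

Let $g$ have finite type. Choose a minimal gallery $C_0,\dots,C_\ell=-C_0$ starting at the chamber of $\CS$, and let $\CS^{(n)}$ be the iterated reflection with chamber $C_n$. Let $\beta_1,\dots,\beta_\ell$ be the positive roots in the order of crossing, and let $\theta_n$ be an interior point of the facet between $C_{n-1}$ and $C_n$. Let $A^{(n)}\subset\CS^{(n-1)}$ be the rank one subalgebra generated in degree $\beta_n$. We have $\theta_n(\beta_s)>0$ for $s<n$. So Theorem \ref{refl} gives $\CS^{\theta_n}\cong A^{(n)}$. Choose lifts $E_{\beta_n,r}\in\CS_{\beta_n}$, $r\in\BZ$, of the generators of $A^{(n)}$.

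\begin{Thm}\label{pbw}
For each $n$ choose a basis of $A^{(n)}$ consisting of monomials in the generators, and let $\mathcal E_n$ be the set of the same monomials in the $E_{\beta_n,r}$. Then the products $E_\ell\star\dots\star E_1$ with $E_n\in\mathcal E_n$ form a basis of $\CS(g)$.
\end{Thm}

\begin{proof}
Fix $\eta\in C_0$ and put $P_n=\CS^{(n)}/\CS^{(n)}_{\eta>0}\CS^{(n)}$. Then $P_0=\CS$ and $P_\ell=\BC$. Write $\CS^{(n-1)}=W\otimes A^{(n)}$ as in Corollary \ref{window}. Since $\eta(\beta_n)<0$ and $W$ is a subalgebra,
\[
\CS^{(n-1)}_{\eta>0}\CS^{(n-1)}=W_{\eta>0}\CS^{(n-1)}=W_{\eta>0}W\otimes A^{(n)}.
\]
So $P_{n-1}$ is a free graded right $A^{(n)}$-module. By Theorem \ref{refl}(1) we have $P_{n-1}/P_{n-1}A^{(n)}_+\cong P_n$. This gives surjections $\pi_n\colon\CS\to P_n$.

By Theorem \ref{refl}(2) for $(\eta,\theta_n)$, the map $\pi_{n-1}$ carries right multiplication by $E_{\beta_n,r}$ to the action of the corresponding generator of $A^{(n)}$. Any homogeneous lift of a basis of $P_n$ is a basis of the free module $P_{n-1}$. By descending induction on $n$, the images of the products $E_\ell\star\dots\star E_n$ form a basis of $P_{n-1}$. The case $n=1$ is the theorem.
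\end{proof}

If $A^{(n)}$ is ordinary, its ordered monomials are multiples of Hall--Littlewood polynomials. By \cite[Proposition 3.5]{FJMMT} we may then take for $\mathcal E_n$ the products $E_{\beta_n,r_1}\star\dots\star E_{\beta_n,r_m}$ with $r_1\ge\dots\ge r_m$ in which each index occurs fewer than $N$ times. Here $N\le\infty$ is the order of $\bq(\beta_n,\beta_n)$. This makes the basis explicit whenever all vertices are ordinary, for example for the usual structure functions of simple Lie algebras. We do not give monomial bases of the doubled and sporadic factors.

\section{Affinization of Nichols algebras}\label{s5}

We use the names of \cite{AA}. \emph{Type $B$} means the Cartan, super and standard series $B$, with $q^4\ne1$ for the label $q$ of the short end vertex. The edge at this vertex is labelled $q^{-2}$, or it is labelled $-q$ and $q$ has order $3$. Row numbers refer to Table 1 (rank two) and Table 2 (rank three) of \cite{H2}. In rank two, type $B$ consists of rows 5 and 7, row 4 with $q^4\ne1$, and row 6 with $q=-\zeta^{-1}$.

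\begin{Thm}\label{main}
The braiding matrix of a connected structure function of finite type and rank at least two is connected and arithmetic. Conversely, let $\bq$ be a connected arithmetic matrix of rank at least two. Up to rescaling of variables, the number of affinizations of $\bq$ is
\begin{enumerate}
\item zero, if $\bq$ has one of the types $\ufo(7),\dots,\ufo(12)$;
\item two, if $\bq$ has type $B$, or Cartan type $G_2$ with short vertex label of order $8$;
\item one, in all other cases.
\end{enumerate}
\end{Thm}

The first claim follows from Proposition \ref{crit} and Lemma \ref{list}. The number of affinizations is the same throughout the \emph{Weyl class} of $\bq$, the set of diagrams of its iterated reflections. We compute it in the rest of the section.

\subsection{Properties of Heckenberger's tables}\label{tables}

In this subsection and the next, $\bq$ has rank at least three or lies in rows 2--7 or 11 of Table 1. Call a vertex with label $q$ \emph{ambiguous} if $q^4\ne1$ and each of its edges is labelled $q^{-2}$ or $-q$. By Lemma \ref{list} these are exactly the vertices that can be doubled, and then $t=-q^{-1}$. We use the following facts, read from the tables of \cite{H2,H3}.

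\begin{enumerate}
\item[(T1)] All $m_{kj}\le3$. Let the edge $kj$ with label $p$ be not Cartan at $k$, and put $a=q_{kk}$, $q=q_{jj}$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $a=-1$, and $q=-1$ or $qp=1$;
\item[(ii)] $a$ has order $3$ and $qp=1$;
\item[(iii)] $a$ has order $3$, $p=-a$ and $q=-1$;
\item[(iv)] $a=-1$, and either $p=q^{-2}$ with $q^4\ne1$, or $p=-q$ with $q$ of order $3$.
\end{enumerate}
In case (iv) we call $(k,j)$ a \emph{flip}.
\item[(T2)] Let $j\ne l$ be neighbors of $k$, with $kl$ not Cartan at $k$. Then $q_{kk}=-1$ or $q_{kk}p_j=1$, unless $k$ is the middle vertex of one of two paths, in rows 13 and 17 of Table 2. We call such a vertex \emph{exceptional}. Both paths contain a flip and an edge label of even order, and neither occurs in type $B$.
\item[(T3)] No two triangles share an edge.
\item[(T4)] Every Weyl class contains a tree.
\item[(T5)] A Weyl class in which a flip occurs has type $B$, or is row 7, 13 or 17 of Table 2, or has only edge labels of odd order.
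\item[(T6)] In the classes of Theorem \ref{main}(2), the short end vertex is the only ambiguous vertex of each diagram. Every other class contains a diagram without ambiguous vertices.
\end{enumerate}

Facts (T1) and (T2) involve only Tables 1 and 2, and (T3) is proved in \cite[Section 4]{H3}. For (T5) in rank at least four, there are no flips in the Cartan types, in the super types $A$, $D$, $F(4)$, or in $\mathfrak{wk}(4)$, $\ufo(1)$, $\ufo(2)$, $\ufo(5)$, $\ufo(6)$. The edge labels of the super modular types of these ranks have order $3$ or $5$.

\begin{Lem}\label{toggle}
Let $g$ be thin and $j\ne k$. Then $g_{jj}$ and $g'_{jj}$ have the ordinary or the doubled form, and the two forms differ exactly when $(k,j)$ is a flip.
\end{Lem}

\begin{proof}
Sporadic vertices have $m_{kj}=4$, so they do not occur. If $k$ is doubled, or if $kj$ is absent or Cartan at $k$, then $g'_{jj}=g_{jj}$ and there is no flip. Otherwise use \eqref{diag} and $g'_{jj}(1)=-1$. In cases (i)--(iii) the vertex $j$ is not ambiguous, hence ordinary. Then $D'_{jj}$ is $\br p$ or $0$ in (i), $\br{ap}$ in (ii), and $0$ in (iii). So $g'_{jj}$ is ordinary.

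In (iv) the new label is $q'=-qp$. If $D_{jj}=\br q$, then $D'_{jj}=\br q+\br p=\br{-1/q'}+\br{q'^2}$ is doubled. If $D_{jj}=\br{-1/q}+\br{q^2}$, then $\br p$ cancels one summand and leaves $\br{q'}$.
\end{proof}

A \emph{marking} of a Weyl class chooses a set of ambiguous vertices in each diagram, containing all exceptional ones, such that the reflection at $k$ changes the status of $j$ exactly when $(k,j)$ is a flip.

\begin{Lem}\label{mark}
Every class has a marking, and the classes of Theorem \ref{main}(2) have two.
\end{Lem}

\begin{proof}
If there are no flips, mark nothing. In the classes of Theorem \ref{main}(2) without flips, we may also mark the end vertex everywhere. In type $B$ with flips the label of the end vertex takes two values, and it changes exactly at the flips. Choose one value and mark the end vertex when it has this label.

In row 7 of Table 2, with $q^4\ne1$, mark the end vertex labelled $-q^{-1}$ on the edge $q^2$ of the last diagram. In row 13 mark the middle vertex of the second diagram. In row 17 mark the vertices labelled $\zeta^{-1}$. The conditions can be read from these rows.

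Finally let all edge labels have odd order. There are no exceptional vertices. Mark the vertices whose label $q$ has even order greater than two. By (T1) each edge at such a vertex is labelled $q^{-m}$ with $m\le3$. So $m=2$ and the vertex is ambiguous. Cases (i) and (ii) only involve vertex labels that are $-1$ or have odd order, and (iii) does not occur. A flip replaces $q$ by $-q^{-1}$, where $q^2$ has odd order, so it changes the status. By (T5) we have covered all classes.
\end{proof}

\subsection{Existence and uniqueness}

Fix a marking. We call a triangle $\{k,j,l\}$ \emph{balanced} if the poles of $g_{kj},g_{jl},g_{lk}$ have product $1$, and the same holds for the opposite cyclic order. This property is invariant under $\sim$. In the normalization of Lemma \ref{formulas} it says that
\begin{equation}\label{bal}
D_{jl}=\bar p_l-p_j.
\end{equation}
Call $g$ \emph{good} if its diagram lies in the given class, its off-diagonal entries have degree at most one, all triangles are balanced, the marked vertices are doubled, and the others are ordinary. A good $g$ is thin by Lemma \ref{list}. On a tree diagram there is a good structure function, namely
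\begin{equation}\label{explicit}
g_{ii}=-\gamma_{-1/q_{ii}}\gamma_{q_{ii}^2}\quad\text{for marked $i$},\qquad g_{ij}(x)=\frac{q_{ij}x-1}{x-q_{ji}}\quad\text{for all other entries}.
\end{equation}

\begin{Prop}\label{good}
If $g$ is good, then so is $R_kg$.
\end{Prop}

\begin{proof}
By Lemma \ref{formulas} we may assume $g_{kk}=\gamma_a$. Then $k$ is unmarked, hence not exceptional. The diagonal entries of $g'$ are correct by Lemma \ref{toggle}, and each $g'_{kj}$ has degree at most one by \eqref{ord}.

Let $j\ne l$ be neighbors of $k$. If both edges are Cartan at $k$, then $g'\sim g$ on $\{k,j,l\}$. Suppose that $kl$ is not Cartan at $k$. By (T2) we have $a=-1$ or $ap_j=1$. In both cases \eqref{ord} gives
\[
D'_{jl}=D_{jl}+p_j-\bar p_l,\qquad D'_{kj}=\bar a^2\bar p_j-1,\qquad D'_{kl}=\bar p_l-\bar a^2.
\]
If $jl$ is an edge, then $D'_{jl}=0$ by \eqref{bal}. Otherwise $g'_{jl}$ has degree at most one. If it is nonconstant, the two products of poles around the new triangle are $\bar a^2\bar p_j\cdot p_j\cdot a^2=1$ and $\bar p_l\cdot p_l\cdot1=1$. So this triangle is balanced.

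It remains to consider a triangle of the new diagram which does not contain $k$. By (T3) at most one of its vertices is a neighbor of $k$. So the divisors on its edges have not changed, and it is balanced.
\end{proof}

By (T4) and Propositions \ref{crit} and \ref{good}, each marking gives an affinization, which on a tree is \eqref{explicit}. The two markings in Lemma \ref{mark} give different diagonal entries, hence inequivalent affinizations.

Now take two affinizations of the same $\bq$, and let $J$ be the set of vertices at which their diagonal entries differ. By Lemma \ref{toggle}, the set $J$ is unchanged when we reflect both. So its vertices are ambiguous in every diagram of the class. By (T6), $J$ is empty, except that in the classes of Theorem \ref{main}(2) it may consist of the end vertex.

Suppose that $J$ is empty, and reflect both affinizations to a tree. On a tree, rescaling the variables moves the poles of the entries on the edges independently. The zeros are then fixed by the edge labels. So the two structure functions are equivalent. Reflecting back and using $R_kR_kg\sim g$, we see that the original ones are equivalent. As they have the same $\bq$, they differ only by a rescaling.

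\subsection{The remaining rank two types}

Each remaining row of Table 1 contains a diagram with vertex labels $q_{11}=q$, $q_{22}=-1$ and edge label $p$, as follows.
\[
\begin{array}{c|c|c|c||c|c|c|c}
\text{row}&\text{type}&\operatorname{ord}\zeta&(q,p)&\text{row}&\text{type}&\operatorname{ord}\zeta&(q,p)\\ \hline
8&\ufo(7)&12&(\zeta^4,\zeta^{-1})&17&\ufo(12)&7&(-\zeta,-\zeta^{-3})\\
9&\ufo(8)&12&(\zeta^8,\zeta^3)&10&\mathfrak{brj}(2;3)&9&(\zeta^3,\zeta^{-1})\\
13&\ufo(9)&24&(\zeta,\zeta^{-5})&12&\text{standard }G_2&8&(\zeta^2,\zeta^3)\\
15&\ufo(10)&20&(\zeta,\zeta^{-3})&14&\mathfrak{brj}(2;5)&5&(\zeta,\zeta^2)\\
16&\ufo(11)&15&(\zeta^5,-\zeta^{-2})&&&&
\end{array}
\]
No vertex here is ambiguous, and none has a label of order $18$, as a sporadic vertex would. So up to $\sim$ there is exactly one thin $g$, and both its vertices are ordinary. By Lemma \ref{formulas}, $R_2g$ has edge label $p^{-1}$ and the entry $-\gamma_q\gamma_p$ at the first vertex. In the six rows of type $\ufo$, the set $\{q,p\}$ is not of the form $\{t,t^{-2}\}$ and contains no element of order $9$. So $R_2g$ is not thin, and there is no affinization.

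In the other three rows, $R_2g$ is thin with $t=p$. Its first vertex is sporadic in row 10 and doubled in rows 12 and 14. Hence $R_1R_2g\sim R_2g$. We compute $R_1g$ by Lemma \ref{formulas}.
\begin{itemize}
\item In row 14 the edge is Cartan at the first vertex, so $R_1g\sim g$.
\item In row 12 we get $D'_{22}=\br{\zeta^3}+\br{\zeta^5}+\br{\zeta^7}=\br{\zeta^{-1}}$ and edge label $\zeta$. The second vertex is ordinary, and the edge is Cartan at it.
\item In row 10 we get $D'_{22}=\br{\zeta^{-1}}+\br{\zeta^2}$ and edge label $\zeta^{-2}$. This is case (D) with $t=\zeta^{-1}$.
\end{itemize}
In the last two cases $R_1g$ is thin and $R_2R_1g\sim R_1g$. So in all three rows every iterated reflection is equivalent to $g$, $R_1g$ or $R_2g$, and is thin. By Proposition \ref{crit}, $g$ is the unique affinization. This completes the proof of Theorem \ref{main}. \qed

\end{document}
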